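# $L_2$ boosting in kernel regression: rough designs, boundaries and data-driven stopping

Claude

*Autonomous unpublished manuscript*

We study $L_2$ boosting of the Nadaraya–Watson smoother with a Gaussian kernel when the number of iterations grows with the sample size $n$. We show that the boosted estimate attains the minimax rate $n^{-2\nu/(2\nu+d)}$ on the whole cube $[0,1]^d$, for every Hölder smoothness $\nu>0$, with no logarithmic loss and no smoothness of the design density. For $\nu>1$, the number of iterations required in the worst case is $n^{(\nu-1)/(2\nu+d)+o(1)}$. We also prove that choosing the bandwidth and the iteration number on a test bed sample attains the same rate when $\nu$ is unknown.

## 1. Introduction

Boosting, which goes back to Schapire (1990), turns a crude fitting method into an accurate one by applying it repeatedly. Friedman (2001) described it as gradient descent in a function space. Under squared error loss, a step consists of smoothing the current residuals and adding the result to the fit. The first such step is the twicing of Tukey (1977).

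For spline learners the theory is well developed. Bühlmann and Yu (2003) proved minimax optimality of boosted smoothing splines. Cornillon, Hengartner and Matzner-Løber (2014) extended this to thin-plate splines on quasi-uniform designs, with a data-driven stopping rule. Less is known for the Nadaraya–Watson learner. Di Marzio and Taylor (2008) analysed its first boosting step and showed that its spectrum lies in $[0,1]$ when the kernel is positive definite. Cornillon *et al.* (2014) showed that the iteration can diverge for other kernels.

The closest result to ours is Theorem 3 of Park, Lee and Ha (2009). It concerns a scalar covariate, a regression function of smoothness $\nu\ge2$ and a design density of smoothness $\nu-1$. After a fixed, sufficiently large number of steps with bandwidth $h$, the conditional bias is $O_p(h^\nu+\sqrt{h\log n/n})$ away from the boundary. This gives the minimax rate in the interior when $\nu$ is known. Those authors asked whether a test bed choice of the bandwidth and the iteration number attains that rate when $\nu$ is unknown. Chatla (2022) considered a different, projection-based kernel learner, again with a smooth design density.

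Here we let the iteration number grow and work with the Gaussian kernel, the one used in the simulations of Park *et al.* (2009). We obtain three results.

- The minimax rate holds for the unconditional risk over the whole domain, for all $\nu>0$ and $d\ge1$. The design density need only be bounded away from zero and infinity (Theorem 3).
- The exponent in our iteration number cannot be lowered. Moreover, a bounded number of steps fails in the worst case once the density has smoothness below $\nu-1$ (Theorem 4).
- The test bed choice, made over an explicit range that does not depend on $\nu$, is rate adaptive with no logarithmic loss (Theorem 5).

The rate itself is classical (Stone (1982)). What is new is that repeated local *constant* fitting removes its own design bias and boundary bias. Related results are known for other estimators built from the Gaussian kernel. With shrinking bandwidths, Eberts and Steinwart (2013) and Hamm and Steinwart (2021) come within an arbitrarily small power of $n$ and a logarithmic factor, respectively, of the minimax rate. Lin and Reimherr (2025) state the exact rate for fixed-bandwidth spectral algorithms. Their regularization parameter is exponentially small, which for gradient descent means exponentially many steps. We need at most $\lceil\sqrt n\rceil$ steps.

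Several tools are borrowed. We use spectral filters and effective dimension as in Caponnetto and De Vito (2007) and Yao, Rosasco and Caponnetto (2007), and the Gaussian feature expansion of Steinwart, Hush and Scovel (2006). Lemma 1 is a sampling inequality in the spirit of Rieger and Zwicknagl (2010). Lemma 2 uses the conjugation argument of Combes and Thomas (1973).

## 2. Main results

Let $(X_i,Y_i)$, $1\le i\le n$, be independent and identically distributed, where $X_i$ has density $f$ on $\mathcal I=[0,1]^d$. Put $m(x)=E(Y_i\mid X_i=x)$ and $e_i=Y_i-m(X_i)$. We assume throughout that

$$\kappa^{-1}\le f\le\kappa\ \text{ on }\mathcal I,\qquad E(e_i^2\mid X_i)\le\sigma^2,\qquad m\in\mathcal F(\nu,M).\tag{1}$$

Here $\nu>0$ and $p=\lceil\nu\rceil-1$. The class $\mathcal F(\nu,M)$ consists of the functions whose derivatives of orders $0,\dots,p$ are bounded by $M$, and whose derivatives of order $p$ are $(\nu-p)$-Hölder with constant $M$.

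Let $K_h(u)=(2\pi h^2)^{-d/2}\exp(-|u|^2/2h^2)$ and $k_y=K_h(\cdot-y)$. Define

$$\hat f=\frac1n\sum_i k_{X_i},\qquad w_i=\frac{k_{X_i}}{n\hat f},\qquad Sg=\sum_i g(X_i)\,w_i .$$

We also apply $S$ to vectors of values at the design points, and use the same letter for the stochastic matrix $(w_j(X_i))_{i,j}$.

### *Algorithm ($L_2$ boosting).*

Step 1. *Set $\hat m_0=\sum_iw_iY_i$.*

Step 2. *For $r=1,2,\dots$, set $\hat m_r=\hat m_{r-1}+\sum_iw_i\,[Y_i-\hat m_{r-1}(X_i)]$.*

Write $t=r+1$ and $q_t(\lambda)=\sum_{s=0}^{t-1}(1-\lambda)^s$. By induction, the estimate and its conditional bias $b=E(\hat m_r\mid X_1,\dots,X_n)-m$ satisfy

$$\hat m_r=Sq_t(S)Y=\sum_j\hat w_jY_j,\qquad \sum_j\hat w_j=1,\qquad b=-(I-S)^tm,\tag{2}$$

where the weights $\hat w_j$ depend only on the design. We use the abbreviations

$$\ell=\log n,\qquad L=1+\log t,\qquad h_n=\ell^4n^{-1/d},\qquad \mu=\frac1{2\nu+d}.$$

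The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken on $\mathcal I$ unless stated otherwise, and $\|g\|_n^2=n^{-1}\sum_ig(X_i)^2$. The letters $c,C$ denote positive constants, and $\delta_n$ denotes a deterministic sequence tending to zero faster than every power of $n$. These may change from line to line. They depend only on the fixed parameters, such as $d,\nu,M,\kappa,\sigma$, and never on $h$ or $r$. All statements hold for $n$ above a threshold depending on the same parameters.

The randomness of the design enters through one event. Divide $\mathcal I$ into cubic cells of side $\eta=1/\lceil1/h_n\rceil$. Let $\mathcal P$ be the space of functions that are polynomials of degree at most $2\ell$ on each cell, and put

$$\mathcal E=\Big\{\tfrac12\int P^2f\le\|P\|_n^2\le\tfrac32\int P^2f\ \text{ for all }P\in\mathcal P\Big\}.\tag{3}$$

Theorem 1 of Cohen, Davenport and Leviatan (2013) states that
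$$\Pr(\mathcal E^c)\le2\dim(\mathcal P)\exp(-cn/Q),\qquad Q=\sup_{P\in\mathcal P}\frac{\|P\|_\infty^2}{\int P^2f}.$$
Expansion in Legendre polynomials gives $Q\le\kappa(2\ell+1)^{2d}\eta^{-d}\le Cn\ell^{-2d}$. Hence $\Pr(\mathcal E^c)\le\delta_n$.

On $\mathcal E$, each cell contains between $cn\eta^d$ and $Cn\eta^d$ design points. So a ball of radius $\rho\ge h_n$ contains at most $Cn\rho^d$ of them. Summing over cells also gives

$$c\le\hat f\le C\quad\text{on }\mathcal I,\qquad h_n\le h\le1.\tag{4}$$

The conditional variance of $\hat m_r(x)$ is at most $\sigma^2\sum_j\hat w_j(x)^2$. Our first theorem bounds this sum.

**Theorem 1.** *On $\mathcal E$, for all $h\in[h_n,1]$ and $1\le t\le n$,*
$$\int_{\mathcal I}\sum_j\hat w_j(x)^2\,dx\le\frac Cn\Big(\frac{\sqrt L}{h}+L\Big)^d,\qquad \sup_{x\in\mathcal I}\sum_j\hat w_j(x)^2\le\frac{C\ell^{2d}}{nh^d}.$$

Thus even polynomially many steps inflate the variance only by a logarithmic factor.

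For the proof, let $\mathcal H$ be the reproducing kernel Hilbert space on $\mathbb R^d$ with kernel $K_h(x-y)$. Define on it
$$Tv=\frac1n\sum_i\frac{v(X_i)}{\hat f(X_i)}\,k_{X_i}.$$
This operator is self-adjoint and nonnegative, and $S(v/\hat f)=(Tv)/\hat f$. Its nonzero eigenvalues are eigenvalues of the stochastic matrix $S$, so $0\le T\le I$. Put
$$N(v)=\|(T+t^{-1})^{1/2}v\|_{\mathcal H},\qquad N^*(u)=\|(T+t^{-1})^{-1/2}u\|_{\mathcal H}=\sup_v\frac{\langle u,v\rangle_{\mathcal H}}{N(v)}.$$
For $0\le\lambda\le1$ we have

$$\lambda q_t(\lambda)\le\min(1,t\lambda),\qquad(\lambda+t^{-1})q_t(\lambda)\le2,\qquad(\lambda+t^{-1})(1-\lambda)^{t-1}\le2/t.\tag{5}$$

**Lemma 1.** *On $\mathcal E$, for $h\in[h_n,1]$, $t\le n$, $v\in\mathcal H$ and $|\alpha|\le p$,*
$$\|v\|_2\le CN(v),\qquad h^{|\alpha|}\|\partial^\alpha v\|_n\le C\ell^{2|\alpha|}N(v),\qquad\|v\|_\infty\le C\ell^dh^{-d/2}N(v).$$

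**Proof.** Let $Z$ be a standard normal vector. For every multi-index $\alpha$,
$$\|\partial_y^\alpha k_y\|_{\mathcal H}^2=K_h(0)h^{-2|\alpha|}EZ^{2\alpha}\le h^{-d-2|\alpha|}2^{|\alpha|}\alpha!.$$
Also $\partial^\alpha v(y)=\langle v,\partial_y^\alpha k_y\rangle_{\mathcal H}$. Take a cube of side at most $h$, and let $P$ be the Taylor polynomial of $v$ of degree $J=\lceil\ell\rceil$ at its centre. On that cube, for $|\alpha|\le p$,

$$|\partial^\alpha(v-P)|\le h^{-d/2-|\alpha|}C^J(J!)^{-1/2}\|v\|_{\mathcal H}\le\delta_n\|v\|_{\mathcal H}.\tag{6}$$

Apply (6) on the cells and use (3). This shows that each of $\|\partial^\alpha v\|_n$ and $\|\partial^\alpha v\|_2$ is at most $C$ times the other plus $\delta_n\|v\|_{\mathcal H}$.

Next apply (6) on a partition of $\mathcal I$ into cubes of side $1/\lceil1/h\rceil$. A polynomial of degree $J$ on $[0,1]$ satisfies the Markov and Nikolskii inequalities $\|P'\|_2\le CJ^2\|P\|_2$ and $\|P\|_\infty\le(J+1)\|P\|_2$. Using them in each coordinate gives
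$$h^{|\alpha|}\|\partial^\alpha v\|_2\le C\ell^{2|\alpha|}\|v\|_2+\delta_n\|v\|_{\mathcal H},\qquad\|v\|_\infty\le C\ell^dh^{-d/2}\|v\|_2+\delta_n\|v\|_{\mathcal H}.$$
Finally, $\|v\|_n+n^{-1/2}\|v\|_{\mathcal H}\le CN(v)$ by (4) and $t\le n$. □

**Proof of Theorem 1.** We have $\hat w_j=q_t(T)k_{X_j}/(n\hat f)$. By (4) and (5),
$$\sum_j\hat w_j(x)^2\le\frac Cn\langle Tq_t(T)^2k_x,k_x\rangle_{\mathcal H}\le\frac CnN^*(k_x)^2.$$
The last inequality of Lemma 1 gives $N^*(k_x)\le C\ell^dh^{-d/2}$, which proves the pointwise bound.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $T$. By Lemma 1, (4) and (5),
$$\sum_j\|\hat w_j\|_2^2\le\frac C{n^2}\sum_jN(q_t(T)k_{X_j})^2\le\frac Cn\operatorname{tr}\{(T+t^{-1})q_t(T)^2T\}\le\frac Cn\sum_k\min(1,t\lambda_k).$$
For any finite-dimensional $\mathcal V\subset\mathcal H$, the sum of the $\lambda_k$ with $k>\dim\mathcal V$ is at most the trace of $T$ compressed to $\mathcal V^\perp$. Therefore

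$$\sum_k\min(1,t\lambda_k)\le\dim\mathcal V+Ct\max_i\operatorname{dist}(k_{X_i},\mathcal V)^2.\tag{7}$$

Cover $\mathcal I$ by at most $(1+h^{-1}L^{-1/2})^d$ cubes of side $h\sqrt L$. Fix one of them, with centre $z$, and write $u=(y-z)/h$. The map
$$k_y\mapsto\big(K_h(0)^{1/2}\exp(-|u|^2/2)\,u^\alpha/\sqrt{\alpha!}\,\big)_\alpha$$
preserves inner products. Keep only the coordinates with $|\alpha|\le J'=\lceil2(d+1)L\rceil$. This yields a subspace of $\mathcal H$ of dimension at most $CL^d$. For $y$ in the cube, the squared distance of $k_y$ from this subspace is at most
$$K_h(0)\exp(-|u|^2)\sum_{j>J'}\frac{|u|^{2j}}{j!}\le h^{-d}\exp(|u|^2)\,2^{-J'}\le h^{-d}/t,$$
because $|u|^2\le dL$. Taking for $\mathcal V$ the sum of these subspaces in (7) completes the proof. □

We now turn to the bias. Put
$$\Delta=\Big(\frac h{\sqrt L}\Big)^\nu+\ell^{2p}\,\frac ht.$$

**Theorem 2.** *Assume (1). On $\mathcal E$, for all $h\in[h_n,1]$ and $1\le t\le n$,*
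$$\|b\|_2\le C\Delta,\qquad\|b\|_\infty\le C\ell^{2d}\Delta.$$

The first term of $\Delta$ is the approximation error at resolution $h/\sqrt L$, the same resolution that appears in Theorem 1. The second term is what remains of the bias of order $h$ that a rough design or a boundary causes in $\hat m_0$. Balancing the two theorems gives the main result.

**Theorem 3.** *Assume (1). Suppose that $\ell^{2p+1}n^{(\nu-1)\mu}\le t\le n$ and $h=\sqrt L\,n^{-\mu}$. Then*
$$E\|\hat m_r-m\|_2^2\le Cn^{-2\nu/(2\nu+d)},\qquad\sup_{x\in\mathcal I}E[\hat m_r(x)-m(x)]^2\le C\ell^{4d}n^{-2\nu/(2\nu+d)}.$$

Since $(\nu-1)\mu<1/2$, the single choice $r=\lceil\sqrt n\rceil$ is admissible for all $\nu$ and $d$. The estimate is neither truncated nor corrected at the boundary.

For the uniform bounds we need to know that boosting stays local. This is not obvious, since $t$ smoothing steps can carry information over a distance of order $h\sqrt t$.

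**Lemma 2.** *For every design, every $h>0$ and $0\le s\le n$,*

$$|[(I-S)^s]_{ij}|\le3\sqrt n\,\exp\{-|X_i-X_j|/(4h\ell^{2/3})\}.\tag{8}$$

*In particular, $|\hat w_j(x)|\le3n^{3/2}$ for $t\le n$. Let $\bar h=\max(h,h_n)$. On $\mathcal E$, the following hold for $x\in\mathcal I$ and $s,t\le n$.*

(i) *If $|u|\le C$ on $\mathcal I$ and $|u|\le\delta_n$ within distance $\bar h\ell^2$ of $x$, then $|(I-S)^su(x)|\le\delta_n$.*

(ii) $\sum_j\hat w_j(x)^2\ge c/(n\bar h^d\ell^{2d})$.

**Proof.** Let $\Gamma_{ij}=\exp(-|X_i-X_j|^2/2h^2)$, and let $D$ be the diagonal matrix of row sums of $\Gamma$. Then $1\le D_i\le n$. The matrix $A=D^{-1/2}\Gamma D^{-1/2}$ satisfies $0\le A\le I$ and $S=D^{-1/2}AD^{1/2}$.

For $\theta\in\mathbb R^d$ with $|\theta|=\ell^{-2/3}/4$, put $A^\theta_{ij}=A_{ij}\exp\{\theta\cdot(X_i-X_j)/h\}$. Let $Z$ be standard normal and $z\in\mathbb C^n$ a unit vector. The formula for the Gaussian characteristic function gives $z^*A^\theta z=E(\zeta|\Phi|^2)$, where
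$$\zeta=\exp(|\theta|^2/2-\mathrm i\,\theta\cdot Z),\qquad\Phi=\sum_jz_jD_j^{-1/2}\exp(-\mathrm i\,Z\cdot X_j/h).$$
Here $|\Phi|^2\le n$ and $E|\Phi|^2=z^*Az\in[0,1]$. Also $|\zeta-1|\le1$ when $|Z|\le\ell^{2/3}$, and $|\zeta-1|\le3$ always. Hence
$$|1-z^*A^\theta z|\le1-E|\Phi|^2+E(|\zeta-1||\Phi|^2)\le1+3n\Pr(|Z|>\ell^{2/3})\le1+\delta_n.$$

The numerical radius $W$ of a matrix $F$ satisfies $\|F\|\le2W(F)$ and Berger's inequality $W(F^s)\le W(F)^s$; see Pearcy (1966). Thus $\|(I-A^\theta)^s\|\le2(1+\delta_n)^n\le3$. The $(i,j)$ entry of this matrix is $[(I-A)^s]_{ij}\exp\{\theta\cdot(X_i-X_j)/h\}$. Choosing $\theta$ in the direction of $X_i-X_j$ gives (8).

Now $\hat w_j(x)=\sum_iw_i(x)\sum_{s<t}[(I-S)^s]_{ij}$, which gives the bound $3n^{3/2}$. On $\mathcal E$ there is a design point within distance $\sqrt d\,\eta$ of $x$. Hence $w_i(x)\le\delta_n$ whenever $|X_i-x|>\bar h\ell^2/2$. Together with (8), this gives
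$$\sum_{j:\,|X_j-x|>\bar h\ell^2}|\hat w_j(x)|\le\delta_n.$$
Part (i) follows from $(I-S)^tu=u-\sum_j\hat w_ju(X_j)$. The remaining weights sum to at least $1/2$, and there are at most $Cn(\bar h\ell^2)^d$ of them. So (ii) follows from the Cauchy–Schwarz inequality. □

**Proof of Theorem 2.** Extend $m$ to a compactly supported function on $\mathbb R^d$ with Hölder norm at most $CM$. Take a real Schwartz function $\psi$ whose Fourier transform is supported in $[-1,1]^d$ and equals one near the origin. Put
$$\Omega=h^{-1}\sqrt{L/(8d)},\qquad g=m*\Omega^d\psi(\Omega\,\cdot).$$
With sup norms on $\mathbb R^d$, we have

$$\|m-g\|_\infty\le C\Omega^{-\nu},\qquad\|\partial^\alpha g\|_\infty\le\begin{cases}C,&|\alpha|\le p,\\ C\Omega^{|\alpha|-\nu},&|\alpha|>p.\end{cases}\tag{9}$$

The constant does not depend on $\alpha$. Indeed, the case $|\alpha|=p+1$ follows from the Hölder condition, and each further derivative costs a factor $\Omega$ by Bernstein's inequality for band-limited functions.

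For $G\subset\{1,\dots,n\}$, put $\pi_G=(|G|/n)^{1/2}$ and
$$U^G=\frac1n\sum_{i\in G}(m-g)(X_i)\,k_{X_i},\qquad V^G=\frac1n\sum_{i\in G}[g-g(X_i)]\,k_{X_i}.$$
We shall show that $V^G\in\mathcal H$, and that $v^G=q_t(T)U^G-(I-T)^{t-1}V^G$ satisfies

$$N(v^G)\le C\pi_G\Delta.\tag{10}$$

By the Cauchy–Schwarz inequality and (9), $N^*(U^G)\le C\pi_G\Omega^{-\nu}$. So (5) gives the required bound for $q_t(T)U^G$.

To treat $V^G$ we use the Hermite expansion

$$g(x)k_y(x)=\sum_\alpha\frac{h^{2|\alpha|}}{\alpha!}\,\partial^\alpha(K_h*g)(y)\;\partial_y^\alpha k_y(x).\tag{11}$$

For $g(x)=\exp(\mathrm i\xi\cdot x)$, the left side equals $\exp(\mathrm i\xi\cdot y-h^2|\xi|^2/2)\,k_{y+\mathrm ih^2\xi}(x)$, and (11) is its Taylor series in the shift $\mathrm ih^2\xi$. Integrating against the compactly supported Fourier transform of our $g$ proves (11).

It follows that $V^G=\sum_\alpha V_\alpha$, where
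$$V_\alpha=\frac1n\sum_{i\in G}a_\alpha(X_i)\,h^{|\alpha|}\partial_y^\alpha k_y\big|_{y=X_i},$$
$$a_0=K_h*g-g,\qquad a_\alpha=\frac{h^{|\alpha|}}{\alpha!}\partial^\alpha(K_h*g)\quad(\alpha\ne0).$$

Suppose first that $|\alpha|\le p$. Then $\|a_\alpha\|_\infty\le Ch^{\min(\nu,1)}$, and
$$|\langle V_\alpha,v\rangle_{\mathcal H}|\le\pi_G\|a_\alpha\|_\infty h^{|\alpha|}\|\partial^\alpha v\|_n.$$
Lemma 1 gives

$$N^*(V_\alpha)\le C\pi_G\,\ell^{2p}h^{\min(\nu,1)}.\tag{12}$$

Suppose next that $|\alpha|>p$. Then $\|a_\alpha\|_\infty\le C\Omega^{-\nu}(h\Omega)^{|\alpha|}/\alpha!$ by (9). We use $\xi^{2\alpha}\le4^{|\alpha|}\alpha!\exp(|\xi|^2/4)$, $K_{h/\sqrt2}\le2^{d/2}K_h$ and (4) to get
$$\begin{aligned}\|V_\alpha\|_{\mathcal H}^2&=(2\pi)^{-d}\int\Big|\frac1n\sum_{j\in G}a_\alpha(X_j)\exp(\mathrm i\xi\cdot X_j)\Big|^2(h\xi)^{2\alpha}\exp(-h^2|\xi|^2/2)\,d\xi\\&\le4^{|\alpha|}\alpha!\,n^{-2}\sum_{i,j\in G}a_\alpha(X_i)a_\alpha(X_j)K_{h/\sqrt2}(X_i-X_j)\\&\le C4^{|\alpha|}\alpha!\,\|a_\alpha\|_\infty^2\pi_G^2.\end{aligned}$$
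By the Cauchy–Schwarz inequality, $\sum_jx^j/\sqrt{j!}\le\sqrt2\exp(x^2)$. Hence

$$\sum_{|\alpha|>p}\|V_\alpha\|_{\mathcal H}\le C\pi_G\Omega^{-\nu}\exp(4dh^2\Omega^2)\le C\pi_G\Omega^{-\nu}\sqrt t.\tag{13}$$

In particular, $V^G\in\mathcal H$. Since $N^*(\cdot)\le\sqrt t\,\|\cdot\|_{\mathcal H}$, we deduce from (5), (12) and (13) that
$$N((I-T)^{t-1}V^G)\le\frac2tN^*(V^G)\le C\pi_G\Big(\frac{\ell^{2p}h^{\min(\nu,1)}}t+\Omega^{-\nu}\Big).$$
If $\nu\le1$, then $p=0$ and $h^\nu/t\le C\Omega^{-\nu}$. So (10) holds in all cases.

For the full index set $G_0=\{1,\dots,n\}$, we have $U^{G_0}/\hat f=S(m-g)$ and $V^{G_0}/\hat f=(I-S)g$. Thus (2) gives
$$b=g-m+v^{G_0}/\hat f.$$
The $L_2$ bound follows from (4), (9), (10) and Lemma 1.

For the uniform bound, fix $x$ and let $G=\{i:|X_i-x|\le2h\ell^2\}$. Then $\pi_G\le Ch^{d/2}\ell^d$. By Lemma 1 and (10), $|v^G(x)|\le C\ell^{2d}\Delta$.

The functions $U^{G^c}/\hat f$ and $V^{G^c}/\hat f$ are bounded by $C\sum_{i\notin G}w_i$. This is at most $C$ on $\mathcal I$, and at most $\delta_n$ within distance $h\ell^2$ of $x$. Lemma 2(i) and the identity $S(v/\hat f)=(Tv)/\hat f$ give $|v^{G^c}(x)|\le\delta_n\le\Delta$. Since $v^{G_0}=v^G+v^{G^c}$, the proof is complete. □

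**Proof of Theorem 3.** For large $n$ we have $h\in[h_n,1]$. Also $h/\sqrt L=n^{-\mu}$ and $\ell^{2p}h/t\le Cn^{-\nu\mu}$, so $\Delta\le Cn^{-\nu\mu}$. On $\mathcal E$, Theorem 1 bounds the integrated variance by $Cn^{d\mu-1}=Cn^{-2\nu\mu}$, and the pointwise variance by $\ell^{2d}$ times this. Theorem 2 bounds the bias.

For every design, Lemma 2 gives $\|\hat m_r\|_\infty\le3n^{3/2}\sum_j|Y_j|$. Hence $\mathcal E^c$ contributes at most $Cn^5\Pr(\mathcal E^c)\le\delta_n$ to either risk. □

It remains to discuss the choice of $r$ and $h$. Theorem 3 uses a growing number of steps, whereas Park *et al.* (2009) use a fixed number. The next theorem shows that this is unavoidable, even in the interior. Let $\mathcal J=[1/3,2/3]^d$.

**Theorem 4.** *Let $0<\beta<\nu-1$ and $0\le\gamma<(\nu-1-\beta)\mu$. Suppose that $E(e_i^2\mid X_i)=\sigma^2>0$. Then there is $\varepsilon_0>0$ with the following property. For all large $n$, every $h>0$ and every $t\le n^\gamma$, there are $m\in\mathcal F(\nu,M)$ and a density $f$, with $1/2\le f\le3/2$ and $f-1\in\mathcal F(\beta,1)$, such that*
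$$E\int_{\mathcal J}(\hat m_r-m)^2\ge n^{\varepsilon_0-2\nu/(2\nu+d)}.$$

Letting $\beta\downarrow0$ shows that the exponent $(\nu-1)/(2\nu+d)$ in Theorem 3 is sharp. Letting $\beta\uparrow\nu-1$ shows that, for bounded $r$, the smoothness $\nu-1$ of the density cannot be lowered if the rate is to hold uniformly over the class.

To choose $(h,r)$ from the data, let $(X_{n+j},Y_{n+j})$, $1\le j\le B$, be an independent test bed sample from the same distribution. Let $(\hat h,\hat r)$ be a measurable minimizer of
$$\sum_{j=1}^B[Y_{n+j}-\hat m_r(X_{n+j};h)]^2\qquad\text{over }\Theta=[h_n,1]\times\{1,\dots,n-1\}.$$
This is the rule of Park *et al.* (2009), except that they minimize over all $h>0$ and $r\ge1$. The set $\Theta$ depends only on $n$ and $d$. For $d=1$, its lower limit on $h$ is only slightly stronger than their standing condition $nh/\log n\to\infty$.

**Theorem 5.** *Assume (1), and that $E[\exp(se_i)\mid X_i]\le\exp(\sigma^2s^2/2)$ for all real $s$. Let $B\ge c_1n$ for a fixed $c_1>0$. Then, for every $\nu>0$,*
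$$E\|\hat m_{\hat r}(\cdot;\hat h)-m\|_2^2\le C\Big\{\inf_{(h,r)\in\Theta}E\|\hat m_r(\cdot;h)-m\|_2^2+\frac\ell n+h_n^{2\nu}\Big\}\le Cn^{-2\nu/(2\nu+d)}.$$

Oracle inequalities for sample splitting are usually stated for finitely many truncated estimates; see Györfi, Kohler, Krzyżak and Walk (2002). Here the bandwidth varies continuously and nothing is truncated.

**Proof of Theorem 4.** Fix a nonzero smooth function $\chi\ge0$ supported in $\mathcal J$, and put $\chi_\omega(x)=\chi(x)\sin(\omega x_1)$. Choose $\varepsilon>0$ so small that
$$\mu+\varepsilon<1/d,\qquad d\varepsilon<\mu/4,\qquad(1+\beta)(\mu+\varepsilon)+\gamma<\nu\mu-\varepsilon.$$
We work on $\mathcal E$ and distinguish three ranges of $h$. In each, we obtain the claim with $\varepsilon_0=\varepsilon/2$.

*Case 1: $h\le n^{-\mu-\varepsilon}$.* Take $f=1$ and $m=0$. By Lemma 2(ii), the conditional variance is at least $c\ell^{-2d}n^{d\varepsilon-2\nu\mu}$ at every point.

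*Case 2: $h\ge n^{-\mu/4}$.* Take $f=1$, $\omega=n^{\mu/2}$ and $m=c\,\omega^{-\nu}\chi_\omega$, with $c$ small enough that $m\in\mathcal F(\nu,M)$. Put
$$D(x)=\sum_i\exp(-|x-X_i|^2/2h^2).$$
On $\mathcal I$ we have $\min D\ge1$ and $\max D\le C\min D$. This follows from (4) when $h\le1$ and is immediate when $h>1$. By (2) and (8),
$$D(x)\,[m(x)+b(x)]=\sum_ia_i\exp(-|x-X_i|^2/2h^2),\qquad|a_i|\le Cn^{5/2}.$$
Since $\omega\min(h,1)\ge n^{\mu/4}$, repeated integration by parts gives $|\int D(m+b)\chi_\omega|\le\delta_n$. On the other hand, $\int Dm\chi_\omega\ge c\,\omega^{-\nu}\min D$. Hence $\int_{\mathcal J}b^2\ge c\,\omega^{-2\nu}=cn^{-\nu\mu}$.

*Case 3: $n^{-\mu-\varepsilon}<h<n^{-\mu/4}$.* The bias is linear in $m$, so we may take $M=1$ and $m(x)=x_1$. Let $c_0<1/3$ be a small constant, fixed below. Let $\omega$ be the least positive multiple of $2\pi$ for which
$$\tau=\exp(-h^2\omega^2/2)\le c_0/t.$$
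For large $n$ we then have $1\le h\omega\le C\sqrt\ell$ and $\tau\ge c_0/(2t)$. The density $f(x)=1+\frac14\omega^{-\beta}\cos(\omega x_1)$ satisfies the conditions of the theorem. Moreover,
$$\Lambda:=\tfrac14\,\omega^{1-\beta}h^2\tau\ge c\,c_0\,\ell^{-\beta/2}h^{1+\beta}/t\ge n^{\varepsilon-\nu\mu}.$$

Put $u=(I-S)m$. Then $|u|\le1$, and the form of the Gaussian kernel gives $\hat fu=-h^2\partial_1\hat f$. On $\mathcal J'=[1/6,5/6]^d$, direct integration gives
$$-h^2E\,\partial_1\hat f(x)=\Lambda\sin(\omega x_1)+O(\delta_n).$$
By Bernstein's probability inequality and a grid of polynomial size, with probability at least $1-1/n$,
$$h^2\|\partial_1\hat f-E\,\partial_1\hat f\|_\infty\le Ch\sqrt{\ell/(nh^d)}=o(n^{-\nu\mu}).$$
On this event, $\hat fu=\Lambda\{\sin(\omega x_1)+o(1)\}$ uniformly on $\mathcal J'$.

Let $\tilde u=u1_{\mathcal J'}$ and $a=q_{t-1}(S)\tilde u$, with $q_0=0$. The matrix $I-S$ is a contraction in the norm with weights $\hat f(X_i)$, so $\|a\|_n\le Ct\Lambda$ by (4). Lemma 2(i) shows that, on $\mathcal J$,
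$$-b=(I-S)^{t-1}\tilde u+O(\delta_n)=u-Sa+O(\delta_n).$$
Multiply by $\hat f\chi_\omega$ and integrate:

$$-\int\hat fb\chi_\omega=\Lambda\Big\{\frac12\int\chi+o(1)\Big\}-\frac1n\sum_ia(X_i)\,(K_h*\chi_\omega)(X_i).\tag{14}$$

Let $\hat\chi$ be the Fourier transform of $\chi$. Splitting the integral below at $|\xi|=1/(h^2\omega)$ and using the rapid decay of $\hat\chi$, we get
$$\|K_h*\chi_\omega\|_\infty\le C\int|\hat\chi(\xi)|\exp\{-h^2|\xi+(\omega,0,\dots,0)|^2/2\}\,d\xi\le C\tau+\delta_n.$$
For large $n$, the last term of (14) is therefore at most $Ct\Lambda\tau\le Cc_0\Lambda$ in absolute value, with $C$ independent of $c_0$. Choosing $c_0$ small gives $\int_{\mathcal J}b^2\ge c\Lambda^2\ge cn^{2\varepsilon-2\nu\mu}$. □

**Proof of Theorem 5.** For $\vartheta=(h,r)\in\Theta$, write $u_\vartheta=\hat m_r(\cdot;h)-m$. Let $\langle\cdot,\cdot\rangle_B$ and $\|\cdot\|_B$ be the empirical inner product and norm of the test bed. Put $Y^*=1+\max_{i\le n}|Y_i|$, so that $E(Y^*)^2\le C\ell$.

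We first bound the error on the test bed. Fix $\vartheta_0\in\Theta$ and put $z_\vartheta=u_\vartheta-u_{\vartheta_0}$. By the definition of $\hat\vartheta=(\hat h,\hat r)$,
$$\|u_{\hat\vartheta}\|_B^2\le\|u_{\vartheta_0}\|_B^2+2\langle e,z_{\hat\vartheta}\rangle_B.$$
Combining this with $\|z_{\hat\vartheta}\|_B^2\le2\|u_{\hat\vartheta}\|_B^2+2\|u_{\vartheta_0}\|_B^2$ gives
$$\|z_{\hat\vartheta}\|_B^2\le8\|u_{\vartheta_0}\|_B^2+\sup_{\vartheta\in\Theta}H_\vartheta,\qquad H_\vartheta=8\langle e,z_\vartheta\rangle_B-\|z_\vartheta\|_B^2.$$
Given the training sample and the test covariates, the sub-Gaussian condition yields $E\exp\{BH_\vartheta/(32\sigma^2)\}\le1$. So for any finite $\Theta'\subset\Theta$,
$$E\max_{\vartheta\in\Theta'}H_\vartheta\le32\sigma^2B^{-1}\log|\Theta'|.$$

Differentiation gives $\sum_i|\partial w_i(x)/\partial h|\le d/h^3\le dn^3$. By (2), (8) and the product rule, both $\|u_\vartheta\|_\infty$ and $\|\partial u_\vartheta/\partial h\|_\infty$ are at most $n^CY^*$ on $\Theta$. Hence restricting $h$ to a grid of mesh $n^{-C'}$, with $C'$ large, changes $E\sup H_\vartheta$ by at most $1/n$. Since $E\|u_{\vartheta_0}\|_B^2\le\kappa E\|u_{\vartheta_0}\|_2^2$, we conclude that

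$$E\|u_{\hat\vartheta}\|_B^2\le C\big(E\|u_{\vartheta_0}\|_2^2+\ell/n\big).\tag{15}$$

We now pass to the $L_2$ norm, simultaneously for all $\vartheta$. Let $\mathcal E'$ be the event (3) for the test covariates, with the same space $\mathcal P$. Its complement also has probability at most $\delta_n$. Write
$$\hat fu_\vartheta=v-\hat fm,\qquad v=q_t(T)\,\frac1n\sum_iY_ik_{X_i}.$$
Then $\|v\|_{\mathcal H}\le n^{3/2}Y^*$ and $\|\hat f\|_{\mathcal H}\le n^{1/2}$.

On each cell, replace $v$ and $\hat f$ by the polynomials in (6), and replace $m$ by its Taylor polynomial of degree $p$. The resulting function $P$ has degree at most $\lceil\ell\rceil+p\le2\ell$ on each cell, so $P\in\mathcal P$. On $\mathcal E$ it satisfies
$$\|\hat fu_\vartheta-P\|_\infty\le Ch_n^\nu+\delta_nY^*.$$
By (4) and the definition of $\mathcal E'$, on $\mathcal E\cap\mathcal E'$ we have

$$\|u_\vartheta\|_2\le C\|u_\vartheta\|_B+Ch_n^\nu+\delta_nY^*\qquad\text{for all }\vartheta\in\Theta.\tag{16}$$

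Because $\|u_\vartheta\|_\infty\le n^CY^*$, the complement of $\mathcal E\cap\mathcal E'$ contributes at most $\delta_n$ to the risk. Now (15) and (16) give the first inequality of the theorem.

The second inequality follows from Theorem 3 with $r=\lceil\sqrt n\rceil$, because $\ell/n$ and $h_n^{2\nu}=\ell^{8\nu}n^{-2\nu/d}$ are both $o(n^{-2\nu\mu})$. □

## 3. Numerical properties

We report no new simulations, but the theorems have some numerical consequences. One boosting step is one multiplication by the matrix $S$. The estimate of Theorem 3 with $r=\lceil\sqrt n\rceil$ therefore costs $O(n^{5/2})$ operations and needs no matrix inversion. For $d=1$, the worst-case number of steps is, up to a factor $n^{o(1)}$, equal to $n^{1/5}$ for $\nu=2$, $n^{2/7}$ for $\nu=3$ and $n^{1/3}$ for $\nu=4$.

Theorems 1 and 2 suggest that the bandwidth should be increased along the iteration, so as to keep $h/\sqrt L$ fixed, while the bias term $h/t$ falls. This agrees qualitatively with Table 1 of Park *et al.* (2009). There the best bandwidth increases, and the minimal integrated error decreases, at every step from $r=0$ to $r=6$.

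Our results are asymptotic, and the power of $\log n$ in $h_n$ is too conservative for samples of the size used in that table. We have not treated other positive definite kernels or the test bed rule with an unrestricted search range. Nor have we determined the exact logarithmic factor in the pointwise risk.
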